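\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\lag}{\mathscr{L}}
\newcommand{\gev}{\,\mathrm{GeV}}
\newcommand{\tev}{\,\mathrm{TeV}}
\newcommand{\mev}{\,\mathrm{MeV}}

\title{Vector-Like Connectors to a Dark Sector without a Dark Higgs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
Vector-like fermions with both Standard Model~(SM) and dark $U(1)$ charges are a natural link between the two sectors, but the lightest of them is stable and nearly always excluded by direct searches for dark matter. The known ways to make it decay, or to split it into Majorana states, use a dark Higgs field of a particular charge. It has therefore been argued that these connectors cannot coexist with a Stueckelberg dark vector in a hot universe. In this paper we show that the dark Higgs can be removed with no new field in its place. A small mass mixing with SM leptons, made gauge invariant by the Stueckelberg field, lets singlet-doublet connectors between $100\gev$ and $5\tev$ decay before nucleosynthesis. We compute the width and the unitarity cutoff to leading order in the mixing and to all orders in $E/f$, where $f=m_x/g_x$ is the ratio of the dark vector mass to its coupling. The cutoff exceeds $365f$, a hundred times the largest mass the dark Higgs could have had. We also prove a bound on the interaction that holds for every multiparticle state and has the best possible exponent, and we bound the transition rate at finite temperature. The mechanism works for connector masses below $180f$ and fails above $710f$. It predicts decays to several dark vectors at once, and it extends to the Majorana solution.
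}

\begin{document}
\maketitle

\section{Introduction\label{sec:intro}}

A dark gauge force is easiest to discover if it mixes kinetically with hypercharge. The usual source of this mixing is a loop of heavy fermions charged under both the Standard Model~(SM) and the dark group~\cite{Holdom}. These connector fermions come with a cosmological cost, since dark charge conservation makes the lightest one stable.

Carvunis, McGinnis, and Morrissey~\cite{CMM} studied this problem for a singlet $N=(1,1,0;1)$ and a doublet $P=(1,2,-1/2;1)$ of $SU(3)_c\times SU(2)_L\times U(1)_Y\times U(1)_x$, with
\begin{equation}
-\lag\supset\big(\lambda\overline P\widetilde HN+h.c.\big)+m_P\overline PP+m_N\overline NN\ .
\label{eq:min}
\end{equation}
They found that direct detection excludes the thermal relic almost everywhere. Building on Refs.~\cite{DLM,LMW}, they gave two remedies. A dark Higgs of charge $1$ lets the connectors decay by mixing with leptons, and a dark Higgs of charge $-2$ makes their vector-mediated scattering inelastic. They concluded that the minimal connectors with a Stueckelberg mass for the dark vector are incompatible with a standard hot cosmology.

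The other remedies we know of add fields or restrict the couplings. Portal matter models use a dark scalar for the decay~\cite{Rizzo,TangGu}. Mirror fermions can forbid the dangerous vector couplings, along with the kinetic mixing~\cite{DFT,DM}. The minimal theory itself survives if both $\lambda$ and the kinetic mixing are very small, or if two contributions to scattering are tuned to cancel~\cite{LMW}.

In this work we show that both remedies of Ref.~\cite{CMM} can be realized with a Stueckelberg vector and no additional fields. Writing down the required operators is easy: one replaces the dark Higgs by $e^{i\sigma/f}$, where $\sigma$ is the Stueckelberg field and $f=m_x/g_x$. The difficulty is to show that the resulting effective theory can describe the connectors. For the benchmarks of Ref.~\cite{CMM}, $4\pi f$ is only $200$ or $620\gev$. A TeV connector lies above this scale, where the expansion in $E/f$ fails.

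We sum this expansion exactly at leading order in the mixing. One value of the mixing then gives a lifetime below $0.06\,$s throughout the mass range of Ref.~\cite{CMM}. For this value, perturbative unitarity holds up to $18\tev$ or $5.7\tev$ in the two benchmarks. Both exceed the $5\tev$ up to which Ref.~\cite{CMM} claimed validity for the minimal theory. We also find the point at which the mechanism stops working, which gives a quantitative version of the objection to a Stueckelberg mass.

The idea that small symmetry breaking raises the cutoff of a Stueckelberg theory is not ours. It was developed by Craig, Garcia Garcia, and Kribs~\cite{CGK} and by Ekhterachian, Hook, Kumar, and Tsai~\cite{EHKT}. The latter found $\Lambda\approx(4\pi f/\sqrt{27})\ln^{3/2}(f/\mu)$ for a breaking mass $\mu$, and resummed the emission of longitudinal vectors in $W$ decay. Related multiparticle arguments appear in Refs.~\cite{CL,FR,HR}, and Stueckelberg effective theories are treated in Ref.~\cite{KLM}. The cutoffs of Refs.~\cite{CGK,EHKT} come from selected amplitudes, so they show where a theory must fail. We need the opposite inequality, showing that no channel fails earlier. We obtain it by computing the norm of the whole connected transition matrix. We then prove a sharp bound that includes spectator particles as well, which to our knowledge is new.

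This paper is organized as follows. We review the minimal theory and introduce the mixing operator in Sec.~\ref{sec:min}. In Sec.~\ref{sec:dec} we compute the connector decays. The range of validity of the theory is established in Sec.~\ref{sec:valid}, and in Sec.~\ref{sec:maj} we turn to the Majorana mass. We conclude in Sec.~\ref{sec:conc}. Three appendices contain the longer derivations.

\section{Review of the Minimal Theory and its Stueckelberg Extension\label{sec:min}}

\subsection{Masses and Interactions}

With $\langle H^0\rangle=v=174\gev$, the spectrum of Eq.~\eqref{eq:min} contains a charged fermion $P^-$ of mass $m_P$ and two neutral Dirac fermions $\psi_{1,2}$ with $m_1<m_2$. The gauge eigenstates are $N=c_\alpha\psi_1+s_\alpha\psi_2$ and $P^0=-s_\alpha\psi_1+c_\alpha\psi_2$, where
\begin{equation}
s_\alpha c_\alpha=\frac{\lambda v}{\sqrt{(m_P-m_N)^2+4\lambda^2v^2}}\ .
\label{eq:mix}
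\end{equation}
Following Ref.~\cite{CMM}, we consider the range
\begin{equation}
\lambda\geq0.1\ ,\qquad m_1\geq100\gev\ ,\qquad m_P,\,m_N\leq5\tev\ ,
\label{eq:range}
\end{equation}
in which Eq.~\eqref{eq:mix} gives $s_\alpha>3.4\times10^{-3}$. We use the same dark vector benchmarks, $m_x=15\gev$ with $\alpha_x=g_x^2/4\pi=\alpha$ or $10\,\alpha$. These correspond to $f=49.5\gev$ and $f=15.7\gev$. The kinetic mixing only has to let the dark vector decay promptly, so it can take its natural one-loop value.

If the vector mass comes from a dark Higgs of unit charge, the physical scalar must be light. For the potential $\kappa(|\phi|^2-f^2/2)^2$ we have $m_\varphi^2=2\kappa f^2$, and the largest scalar partial wave is $|a_0|=\kappa/4\pi$. The usual condition $|a_0|\leq1/2$ gives
\begin{equation}
m_\varphi\leq\sqrt{4\pi}\,f\simeq3.5f\ ,
\label{eq:lqt}
\end{equation}
in analogy to Ref.~\cite{LQT}. This is $176\gev$ or $56\gev$ for the two benchmarks.

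\subsection{Lepton Mixing without a Dark Higgs\label{sec:op}}

We take the vector mass to come from $\frac12(\partial_\mu\sigma+m_xX_\mu)^2$. Gauge transformations act as $X_\mu\to X_\mu+\partial_\mu\theta$, $\sigma\to\sigma-m_x\theta$, and $(P,N)\to e^{-ig_x\theta}(P,N)$. The operator
\begin{equation}
-\lag\supset\mu\,V\,\overline P_RL_L+h.c.\ ,\qquad V=\ :\!e^{i\sigma/f}\!:\ ,
\label{eq:op}
\end{equation}
is then gauge invariant. In unitary gauge it is an ordinary mass mixing. Operators of this form arise from D-brane instantons~\cite{BCW,IU}, although we will not assume any particular origin.

A small $\mu$ is technically natural, because connector number is a global symmetry at $\mu=0$. We take $L$ to be the doublet of a single lepton flavour. Assigning that flavour to $P$ and $N$ shows that all three lepton numbers remain conserved. The operator therefore induces no charged lepton flavour violation.

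The theory is tractable because the gauge-fixing term $-\frac12(\partial\cdot X-m_x\sigma)^2$ makes $\sigma$ a free field at $\mu=0$. Its only interaction is Eq.~\eqref{eq:op}. At leading order in $\mu$, an inclusive rate is thus given by a correlator of the renormalizable theory multiplied by $\langle V(x)V^\dagger(0)\rangle=e^{D(x)/f^2}$, where $D$ is the free $\sigma$ two-point function. At separation $r\ll1/m_x$,
\begin{equation}
e^{D/f^2}=\exp\!\Big(\frac{1}{4\pi^2f^2r^2}\Big)\,(m_xr)^{\alpha_x/2\pi}\,\big[1+\mathcal O(\alpha_x)\big]\ .
\end{equation}
All the growth with energy is in the first factor. The $\sigma$ mass and the gauge interactions give ordinary radiative corrections, of order $\alpha_x$ times logarithms, that are not multiplied by powers of $E/f$.

We therefore work to leading order in $\mu$ and in the gauge and Yukawa couplings, with $f$ and the connector masses held fixed, and to all orders in $E/f$. In this limit $\sigma$ is massless and its quanta are the longitudinal dark vectors~\cite{CLT}. We neglect the SM lepton masses. The results can all be written in terms of
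\begin{equation}
z=\Big(\frac{E}{4\pi f}\Big)^2\ ,\qquad
F(z)=\sum_{k=0}^\infty\frac{2\,z^k}{k!\,(k+1)!\,(k+2)!}={}_0F_2(;2,3;z)\ .
\label{eq:F}
\end{equation}
At large $u=z^{1/3}$ this function behaves as~\cite{DLMF}
\begin{equation}
F=\frac{e^{3u}}{\sqrt3\,\pi u^4}\Big[1-\frac{8}{9u}+\mathcal O(u^{-2})\Big]\ .
\label{eq:Fasy}
\end{equation}

\section{Decays through Stueckelberg Mixing\label{sec:dec}}

\subsection{Heavy Fermion Decay}

Expanding $V$ gives a contact amplitude for $\psi_1(p)\to\nu(k)+n\,\sigma$ at each $n\geq1$. No other diagram contributes at this order. The spin average is
\begin{equation}
\overline{|\mathcal M_n|^2}=s_\alpha^2\mu^2f^{-2n}\,p\cdot k\ .
\end{equation}
Since all $n+1$ final particles are massless, $p\cdot k$ averages to $m_1^2/(n+1)$ over phase space. Using the volumes in Appendix~\ref{sec:appa}, we find
\begin{equation}
\Gamma_n=\frac{s_\alpha^2\mu^2m_1}{16\pi f^2}\,\frac{z_1^{\,n-1}}{(n-1)!\,n!\,(n+1)!}\ ,\qquad
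\Gamma\equiv\sum_{n\geq1}\Gamma_n=\frac{s_\alpha^2\mu^2m_1}{32\pi f^2}\,F(z_1)\ ,
\label{eq:width}
\end{equation}
with $z_1=(m_1/4\pi f)^2$. As a check, $\Gamma_1$ agrees with the $\psi_1\to\nu X$ width of Ref.~\cite{CMM} for $m_x\ll m_1$, once their Yukawa coupling is identified with $\sqrt2\mu/f$.

\subsection{Implications for Relics}

Channels with additional electroweak bosons can only add to the width, so the lifetime satisfies
\begin{equation}
\tau\leq\frac1\Gamma=\frac{6.6\times10^{-8}\,\mathrm s}{F(z_1)}\Big(\frac{10^{-9}f}{s_\alpha\mu}\Big)^2\Big(\frac{\mathrm{TeV}}{m_1}\Big)\ .
\label{eq:tau}
\end{equation}
We have $F\geq1$, and Eq.~\eqref{eq:range} bounds $s_\alpha$ and $m_1$ from below. Hence
\begin{equation}
\mu=10^{-9}f\qquad\Longrightarrow\qquad\tau<0.06\,\mathrm s
\label{eq:bench}
\end{equation}
over the whole range, for any $f$.

This meets the condition $\tau\lesssim0.1\,$s for decay before nucleosynthesis~\cite{CMM,KKMT}. The heavier connectors cascade to $\psi_1$ or decay directly, and the dark vectors decay through kinetic mixing. No relic remains, so the direct detection and overclosure bounds of Ref.~\cite{CMM} are removed. This conclusion does not depend on how the connectors were produced.

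\subsection{Implications for Direct Searches}

The decays of Eq.~\eqref{eq:width} differ from those of the Higgsed theory. There, the leading channels are $\nu X$ and $\nu\varphi$ with $\varphi\to XX$, which give at most two dark vectors. Here the multiplicity grows like $z_1^{1/3}$. For $m_1=1\tev$ and $\alpha_x=10\,\alpha$ we have $z_1=25.8$, $F=12.4$, and
\begin{equation}
\Gamma_n/\Gamma=0.08,\ 0.35,\ 0.37,\ 0.16,\ 0.03\qquad\text{for }n=1,\ldots,5\ .
\end{equation}
More than half of these decays contain three or more dark vectors, with no scalar resonance among them. The ratio
\begin{equation}
\frac{\Gamma_2}{\Gamma_1}=\frac{\alpha_x}{24\pi}\,\frac{m_1^2}{m_x^2}
\end{equation}
is independent of $\mu$ and would measure the dark gauge coupling.

For $s_\alpha\mu/f=10^{-7}$ this example has $c\tau\lesssim0.2\,$mm. For $s_\alpha\mu/f\lesssim10^{-10}$, $\psi_1$ typically leaves the detector, and the missing-energy limits of Ref.~\cite{CMM} apply. We have not recast LHC searches for the visible decays.

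\section{Range of Validity of the Theory\label{sec:valid}}

The results above are meaningful only if the theory remains weakly coupled at energies and temperatures well above $f$. We test this in three ways, and then find where the mechanism fails.

\subsection{Unitarity Bounds\label{sec:unit}}

Fix the total momentum to be $(E,\vec0)$, and normalize states with the invariant phase space measure, including factors of $1/n!$ for identical particles. The connected amplitudes of first order in $\mu$ define a Hermitian operator $T$ on this space. Since $S=1+iT+\ldots$, the standard condition for perturbative unitarity is $\|T\|\leq1$~\cite{CL}. For two-body states this is $|a_J|\leq1/2$. The amplitudes do not depend on the $\sigma$ momenta, so $T$ has finite rank and we can find its norm with all multiplicities included.

We need three phase space sums, which are evaluated in Appendix~\ref{sec:appa}:
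\begin{align}
\rho(s)&\equiv\sum_{n\geq1}\frac{1}{n!f^{2n}}\int d\Phi_n=\frac{2\pi}{f^2}\,\delta(s)+\frac{F\big(s/16\pi^2f^2\big)}{16\pi f^4}\ ,\label{eq:rho}\\
R_m(E)&\equiv\sum_{n\geq1}\frac{1}{n!f^{2n}}\int d\Phi_{n+1}\,p^0\ \leq\ R_0(E)=\frac{E\,F(z)}{16\pi f^2}\ ,\label{eq:R}\\
K_m(E)&\equiv\sum_{n\geq0}\frac{1}{n!f^{2n}}\int d\Phi_{n+2}\,2p\cdot k\ \leq\ K_0(E)=\frac{E^2F(z)}{8\pi}\ .\label{eq:K}
\end{align}
Here $p$ is the momentum of a fermion of mass $m$, and $k$ is that of a massless one. The two fermions of Eq.~\eqref{eq:op} are either on opposite sides of a reaction or on the same side. This splits $T$ into two kinds of orthogonal blocks.

The first kind describes $L+n\sigma\leftrightarrow P+n'\sigma$ with $n,n'\geq1$. For each isospin component, and for its antiparticle, the amplitude has the form $\mu\sum_{\beta=1}^2|a_\beta\rangle\langle b_\beta|$. The wavefunctions $a_\beta$ and $b_\beta$ are the Weyl spinor components of the two fermions, times $(\pm i/f)^n$ for $n$ accompanying quanta. The spin sum of a Weyl spinor is $p^0\pm\vec p\cdot\vec\sigma$, and its vector part integrates to zero. It follows that
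\begin{equation}
\langle a_\beta|a_{\beta'}\rangle=R_0\,\delta_{\beta\beta'}\ ,\qquad\langle b_\beta|b_{\beta'}\rangle=R_P\,\delta_{\beta\beta'}\ ,
\end{equation}
with $R_P=R_{m_P}$ for the charged component and $R_P=s_\alpha^2R_{m_1}+c_\alpha^2R_{m_2}$ for the neutral one. The norm of the block is
\begin{equation}
\mu\sqrt{R_0R_P}\ \leq\ \mu R_0=\frac{\mu}{4f}\sqrt z\,F(z)\ .
\label{eq:half}
\end{equation}
The $n$th term in the series for $\mu R_0$ reproduces the $n\to n$ amplitude in Eq.~(6) of Ref.~\cite{EHKT}.

The second kind describes $n\sigma\leftrightarrow P\bar L+n'\sigma$ and $n\sigma\leftrightarrow\bar PL+n'\sigma$, with $n\geq2$ and $n'\geq0$. The map between the two sides has rank one. The pure $\sigma$ state has squared norm $\rho(E^2)$. The other side contains four kinds of fermion pair, two from isospin times two from conjugation, and each contributes at most $K_0$. The squared norm of the block is therefore at most $4\mu^2\rho(E^2)K_0$.

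This is the larger of the two bounds, and we obtain
\begin{equation}
\|T\|\ \leq\ t(E)\equiv\frac{\mu}{f}\sqrt{\frac z2}\,F(z)\ ,
\label{eq:t}
\end{equation}
with equality for massless connectors. We define $\Lambda$ by $t(\Lambda)=1$. Below $\Lambda$, no connected amplitude or superposition of such amplitudes violates the unitarity condition.

At $E=367f$ we have $z=853$, and the series in Eq.~\eqref{eq:F} gives $F=4.7\times10^7$. For the mixing of Eq.~\eqref{eq:bench} this means $t=0.97$, so that
\begin{equation}
\Lambda>365\,f\ .
\label{eq:cut}
\end{equation}
This is about $30$ times $4\pi f$, and $100$ times the largest dark Higgs mass allowed by Eq.~\eqref{eq:lqt}. Other values are listed in Table~\ref{tab:cut}. For $\mu=10^{-9}f$, the cutoff lies above every connector mass in Eq.~\eqref{eq:range}. It is also insensitive to radiative corrections: doubling $t$ lowers $\Lambda$ by only $4\%$.

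\begin{table}[t]
\centering
\begin{tabular}{c|c|c|c}
$\mu/f$&$\Lambda/f$&$\Lambda$ for $\alpha_x=\alpha$&$\Lambda$ for $\alpha_x=10\,\alpha$\\\hline
$10^{-7}$&$273$&$13\tev$&$4.2\tev$\\
$10^{-9}$&$367$&$18\tev$&$5.7\tev$\\
$10^{-12}$&$520$&$25\tev$&$8.1\tev$
\end{tabular}
\caption{Unitarity cutoffs from Eq.~\eqref{eq:t}, rounded down, for $m_x=15\gev$.}
\label{tab:cut}
\end{table}

\subsection{A Bound for Arbitrary States\label{sec:all}}

Connected amplitudes leave out processes in which some of the $\sigma$ quanta are spectators. With ten or so identical bosons in each state, Bose enhancement might make these dominant and lower the cutoff. We now show that they do not increase the exponential growth.

Let $\Pi_E$ project onto free-particle states with total energy at most $E$, and define
\begin{equation}
w=\Big(\frac{E^2}{192f^2}\Big)^{1/3}=\Big(\frac{\pi^2z}{12}\Big)^{1/3}\ .
\end{equation}
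In Appendix~\ref{sec:appb} we prove that
\begin{equation}
\|\Pi_EV\Pi_E\|\leq e^{3w}\quad\text{for all }E\ ,\qquad
\ln\|\Pi_EV\Pi_E\|=3w-\mathcal O(\sqrt w)\quad\text{as }E/f\to\infty\ .
\label{eq:sharp}
\end{equation}
The first relation holds for any number of quanta in any superposition. The second shows that its exponent cannot be improved.

Since $\pi^2/12<1$, this exponent is smaller than the $3z^{1/3}$ found from connected amplitudes, so spectators interfere destructively. Setting $\mu e^{3w}\sim f$ gives
\begin{equation}
\Lambda\simeq\frac83\,f\,\ln^{3/2}(f/\mu)
\end{equation}
to leading logarithmic accuracy. This exceeds the estimate of Ref.~\cite{EHKT} by the factor $\sqrt{12}/\pi$, and no choice of states can lower it.

The fermions change only the prefactor. Let $b=2w/E$, which is the spatial size of the states that saturate Eq.~\eqref{eq:sharp}. We show in Appendix~\ref{sec:appb} that the interaction density $\mathcal H_\mu$ of Eq.~\eqref{eq:op} obeys
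\begin{equation}
\|\Pi_E\,\mathcal H_\mu(x)\,\Pi_E\|\leq\frac{16\,\mu}{\pi^2b^3}\,e^{3w}\ .
\label{eq:local}
\end{equation}
The first-order amplitude accumulated in a spacetime volume $b^4$ is thus at most $32\,w\mu e^{3w}/\pi^2E$, for any pair of normalized states. For $\mu=10^{-9}f$ this is still below one at $E=290f$. The bound adds all terms in absolute value, yet it comes close to Eq.~\eqref{eq:cut}.

\subsection{Finite Temperature}

A thermal bath contains states of arbitrarily high energy, so it needs a separate check. Let $\gamma$ be the rate per unit volume of transitions that raise connector number. Including all multiplicities and statistical factors, we show in Appendix~\ref{sec:appc} that at order $\mu^2$
\begin{equation}
\gamma\leq3\,\mu^2T^2\exp\!\Big(\frac{T^2}{6f^2}\Big)\ ,
\label{eq:therm}
\end{equation}
where $T$ now denotes the temperature.

The interaction is a small perturbation of the bath if $\gamma\ll T^4$. For $\mu=10^{-9}f$ we find $\gamma<0.04\,T^4$ from MeV temperatures up to $T=16f$. This is $790\gev$ for $\alpha_x=\alpha$ and $250\gev$ for $\alpha_x=10\,\alpha$. Connectors thermalize if $T\gtrsim m_1/20$~\cite{CMM}, and $m_1/20\leq250\gev$ in our range. Each point in Eq.~\eqref{eq:range} therefore admits a hot history in which the connectors thermalize, freeze out, and decay while Eq.~\eqref{eq:op} remains a small perturbation.

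\subsection{Limits on Light Dark Vectors}

The mechanism cannot work for arbitrarily small $f$. Eq.~\eqref{eq:width} might suggest otherwise, since $\mu$ can be reduced as $F(z_1)$ grows. However, the same coupling controls scattering at higher energies.

Consider the block $\nu+n\sigma\leftrightarrow\psi_1+n'\sigma$ at $E=2m_1$, the energy of $\psi_1$ pair production and annihilation. Its squared norm is $s_\alpha^2\mu^2R_0(2m_1)R_{m_1}(2m_1)$. We show in Appendix~\ref{sec:appa} that $R_m(2m)\geq\frac{15}8R_0(m)$, while Eq.~\eqref{eq:width} can be written as $\Gamma=\frac12s_\alpha^2\mu^2R_0(m_1)$. Eliminating $s_\alpha\mu$ gives
\begin{equation}
\|T\|^2\Big|_{E=2m_1}\ \geq\ \frac{15\pi}{2}\,\frac{\Gamma}{m_1}\,z_1F(4z_1)\ .
\label{eq:conv}
\end{equation}

Suppose that $1/\Gamma\leq10\,$s. This covers $\tau\leq0.1\,$s even if the $\nu+nX$ channels make up only $1\%$ of the decays. For $m_1\leq5\tev$ we then have $\Gamma/m_1>1.3\times10^{-29}$. By Eq.~\eqref{eq:Fasy}, the right side of Eq.~\eqref{eq:conv} exceeds one for $m_1>710f$. Combining this with Eqs.~\eqref{eq:bench} and~\eqref{eq:cut} gives two statements for the range of Eq.~\eqref{eq:range}:
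\begin{equation}
\begin{array}{ll}
m_2<180\,m_x/g_x:&\text{early decay with unitarity through all pair thresholds,}\\[3pt]
m_1>710\,m_x/g_x:&\text{early decay violates unitarity at }E=2m_1\text{, for any }\mu\ .
\end{array}
\label{eq:window}
\end{equation}
The first line covers the whole range for $\alpha_x=\alpha$, and masses up to $2.8\tev$ for $\alpha_x=10\,\alpha$. Heavier connectors in the second benchmark still have their masses and decays below $\Lambda$, although their pair thresholds may not be. The second line shows, for example, that this operator cannot remove a $500\gev$ connector if $m_x=100\mev$ and $g_x\gtrsim0.14$.

\section{A Majorana Mass without a Dark Higgs\label{sec:maj}}

The connectors can instead remain as dark matter if their vector couplings are made inelastic~\cite{TSW}. The dark Higgs of charge $-2$ used for this purpose in Ref.~\cite{CMM} can be replaced by
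\begin{equation}
-\lag\supset\frac12M:\!e^{-2i\sigma/f}\!:\overline{N^c}N+h.c.
\end{equation}
In unitary gauge this gives the same fermion mass matrix and vector couplings as in that work. In particular, $\psi_1$ splits into two Majorana states separated by $\Delta m\simeq2Mc_\alpha^2$.

The analysis of Sec.~\ref{sec:unit} applies with $f\to f/2$ in Eqs.~(\ref{eq:rho}--\ref{eq:K}). For $N+n\sigma\leftrightarrow\bar N+n'\sigma$, the amplitude is a sum of two chiral terms, each with norm at most $MR_0$. For pair creation, the spin sum is $2[s-(m_i+m_j)^2]\leq2s$, where $s$ is the squared mass of the pair. The factor of $1/2$ for identical fermions cancels against the sum over $NN$ and $\bar N\bar N$, so the squared norm is at most $2M^2\rho K_0$. Both blocks give
\begin{equation}
\|T\|\leq\frac{2M}{f}\sqrt z\,F(4z)\ .
\end{equation}
For $\alpha_x=\alpha$, unitarity holds up to $4.2\tev$ if $M=1\mev$ and up to $2.6\tev$ if $M=50\mev$. For $\alpha_x=10\,\alpha$ these become $1.1\tev$ and $0.68\tev$. A singlet-like $\psi_1$ has $\Delta m\geq M$, so both choices exceed the few hundred keV needed to suppress vector exchange with nuclei~\cite{CMM}.

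The operator also allows the annihilation $\psi_1\psi_1\to n\sigma$. For a singlet-like state with small relative velocity $v_r$, the same spin sum and Eq.~\eqref{eq:rho} give
\begin{equation}
\sigma v_r=\frac{M^2v_r^2}{8\pi f^4}\,F\Big(\frac{m_1^2}{\pi^2f^2}\Big)\ .
\end{equation}
Take $\alpha_x=\alpha$ and $m_1=200\gev$, close to where the $XX$ cross section $\pi\alpha_x^2/m_1^2$ yields the observed abundance. With $M=50\mev$ and $v_r^2\simeq0.24$, the new channel is a $10^{-3}$ correction. The annihilation energy of $400\gev$ is also far below the cutoff. The Majorana scenario of Ref.~\cite{CMM} therefore carries over to the Stueckelberg theory in this region. The limits from Higgs exchange and indirect detection apply as before, and we have not updated them.

\section{Conclusions\label{sec:conc}}

We have shown that the relic problem of vector-like connectors can be solved without a dark Higgs or any other new field. A mass mixing $\mu=10^{-9}m_x/g_x$ makes the singlet-doublet connectors decay before nucleosynthesis over the mass and coupling range of Ref.~\cite{CMM}. Perturbative unitarity then holds beyond $365\,m_x/g_x$, and the interaction stays weak at the temperatures needed to thermalize the connectors. The Majorana solution can be realized in the same way, with a lower cutoff.

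The conclusion of Ref.~\cite{CMM} that a Stueckelberg vector conflicts with a hot cosmology thus relies on exact conservation of connector number. It does not extend to the effective theory, where the relevant condition for lepton mixing is Eq.~\eqref{eq:window}. The requirement of a specific dark charge also disappears. Any connector with the SM quantum numbers of a quark or lepton admits an operator like Eq.~\eqref{eq:op}, with $f\to f/q_x$ for arbitrary $q_x$.

Our bounds are exact in $E/f$ but of leading order in the symmetry breaking mass. Higher orders need counterterms, as in any effective theory. We have not constructed an ultraviolet completion, and a particular completion may contain states below $\Lambda$. This happens in completions based on a scalar of small dark charge~\cite{EHKT}. The exclusion in Eq.~\eqref{eq:window} applies to the operator of Eq.~\eqref{eq:op}, and we have not proved it for other operators.

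The Higgsed and Stueckelberg solutions can be distinguished by experiment. The first requires a dark scalar below $3.5\,m_x/g_x$. The second predicts connector decays to several dark vectors, with the multiplicity distribution of Eq.~\eqref{eq:width}.

\appendix

\section{Appendix: Phase Space Sums\label{sec:appa}}

The phase space volume of $j\geq2$ massless particles is~\cite{KSE}
\begin{equation}
\int d\Phi_j=\frac{1}{8\pi\,(j-1)!\,(j-2)!}\Big(\frac{E^2}{16\pi^2}\Big)^{j-2}\ ,
\end{equation}
and $\int d\Phi_1=2\pi\delta(E^2)$. Summing over $j=n$ gives Eq.~\eqref{eq:rho}. By permutation symmetry, the average of $p^0$ is $E/j$ and the average of $2p\cdot k$ is $2E^2/[j(j-1)]$. Taking $j=n+1$ and $j=n+2$ gives $R_0$ and $K_0$.

For a massive fermion, group the $\sigma$ quanta into a cluster of squared mass $s$:
\begin{equation}
R_m(E)=\int_0^{(E-m)^2}\frac{ds}{2\pi}\,\rho(s)\,\frac{|\vec p\,|\,p^0}{4\pi E}\ .
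\label{eq:cluster}
\end{equation}
Write $p^0=y+d$ with $y=(E^2-s)/2E$ and $d=m^2/2E$. In the physical region $d\leq y\leq E/2$, so $m^2=2Ed\geq4yd$. Then $|\vec p\,|^2=(y+d)^2-m^2\leq(y-d)^2$, and $|\vec p\,|p^0\leq y^2$. Since $y^2$ is the massless value, $R_m\leq R_0$.

For $K_m$, group the two fermions into a pair of squared mass $s$. The pair contributes $(s-m^2)^2/8\pi s$ for $s\geq m^2$. This is below the massless value $s/8\pi$, so $K_m\leq K_0$.

Finally, $R_m(2m)$ and $R_0(m)$ are both integrals over $s=xm^2$ with $0\leq x\leq1$. The last factor in Eq.~\eqref{eq:cluster} is $m(5-x)\sqrt{(1-x)(9-x)}/128\pi$ for the first and $m(1-x)^2/16\pi$ for the second. Their ratio is
\begin{equation}
\frac18\,\frac{5-x}{1-x}\sqrt{\frac{9-x}{1-x}}\ \geq\ \frac{15}{8}\ ,
\end{equation}
which is the inequality used for Eq.~\eqref{eq:conv}.

\section{Appendix: Norm of the Interaction\label{sec:appb}}

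In this appendix $\int$ stands for $\int d^3k/[(2\pi)^32\omega]$, $H$ is the free Hamiltonian, and $V$ is evaluated at the origin. We regard $V$ as a quadratic form on Fock space. Energy bounds on such exponentials go back to Ref.~\cite{Jaffe}, and we use the standard coherent state methods of Ref.~\cite{CG}.

\bigskip\noindent\textbf{Upper Bound}\par\nobreak
Fix $b>0$, set $q(k)=e^{-b\omega}$, and let $\mathcal P$ be the parity of the number of $\sigma$ quanta. Define
\begin{equation}
B=\mathcal P\,e^{-bH/2}\,V\,e^{-bH/2}\ .
\end{equation}
Between coherent states $|\chi)=e^{\int\chi a^\dagger}|0\rangle$ its matrix elements are
\begin{equation}
(\chi'|B|\chi)=\exp\int\Big[-q\,\chi'^*\chi-\frac{i\sqrt q}{f}\chi'^*+\frac{i\sqrt q}{f}\chi\Big]\ .
\end{equation}
Let $U$ be the unitary operator that displaces $a_k$ by
\begin{equation}
\eta(k)=-\frac{i\sqrt q}{f(1+q)}\ .
\end{equation}
It exists because $\int|\eta|^2$ is finite. From $\mathcal Pe^{-bH}=\ :\!\exp[-\int(1+q)a^\dagger a]\!:$ we get
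\begin{equation}
(\chi'|U\mathcal Pe^{-bH}U^\dagger|\chi)=\exp\int\big[\chi'^*\chi-(1+q)(\chi'-\eta)^*(\chi-\eta)\big]\ .
\end{equation}
The two sets of matrix elements agree up to a constant factor. Therefore
\begin{equation}
B=e^{w_b}\,U\mathcal Pe^{-bH}U^\dagger\ ,\qquad
w_b=\int(1+q)|\eta|^2=\frac{1}{4\pi^2f^2}\int_0^\infty\frac{\omega\,d\omega}{e^{b\omega}+1}=\frac{1}{48f^2b^2}\ .
\end{equation}
Thus $B$ is Hermitian with norm $e^{w_b}$, and $|\eta\rangle=U|0\rangle$ is an eigenvector with this eigenvalue.

Since $\|e^{bH/2}\Pi_E\|\leq e^{bE/2}$, we obtain $\|\Pi_EV\Pi_E\|\leq e^{bE+w_b}$. The exponent is smallest at $b^3=1/(24f^2E)$, where $w_b=w$ and $bE=2w$. This proves the first relation in Eq.~\eqref{eq:sharp}.

\bigskip\noindent\textbf{Lower Bound}\par\nobreak
Keep this value of $b$. The mean and variance of the energy in the state $|\eta\rangle$ are
\begin{equation}
\int\omega|\eta|^2=\frac{1}{24f^2b^3}=E\ ,\qquad
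\Delta^2=\int\omega^2|\eta|^2=\frac{54\,\zeta(3)}{\pi^2}\,\frac{w}{b^2}\ ,
\end{equation}
so $b\Delta<2.6\sqrt w$. Write $|\eta\rangle=|\Psi\rangle+|\delta\rangle$, where $|\Psi\rangle$ is the projection onto energies within $2\Delta$ of $E$. Chebyshev's inequality gives $\langle\delta|\delta\rangle\leq1/4$. Using $B|\eta\rangle=e^w|\eta\rangle$ and $\|B\|=e^w$,
\begin{equation}
\langle\Psi|B|\Psi\rangle=e^w\big(1-2\langle\delta|\delta\rangle\big)+\langle\delta|B|\delta\rangle\ \geq\ \tfrac14e^w\ .
\end{equation}
The vector $e^{-bH/2}|\Psi\rangle$ has energy at most $E'=E+2\Delta$ and squared norm at most $e^{-b(E-2\Delta)}$. Hence
\begin{equation}
\|\Pi_{E'}V\Pi_{E'}\|\geq\tfrac14\,e^{3w-5.2\sqrt w}\ ,\qquad E'<E\,\big(1+2.6/\sqrt w\,\big)\ .
\end{equation}
The values of $w$ at $E$ and $E'$ differ by $\mathcal O(\sqrt w)$, which proves the second relation in Eq.~\eqref{eq:sharp}.

\bigskip\noindent\textbf{Fermions}\par\nobreak
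The operator $e^{-bH/2}\mathcal H_\mu e^{-bH/2}$ is a sum of products of a $\sigma$ factor and a fermion factor. There are $32$ terms: two from isospin, times two from the Weyl index, times two from Hermitian conjugation, times four choices of creation or annihilation operators.

Each normal-ordered fermion factor is a product of $e^{-bH}$ and two smeared fermion operators. By the anticommutation relations, the squared norm of each smeared operator is at most
\begin{equation}
\frac12\int\frac{d^3p}{(2\pi)^3}\,e^{-b|\vec p\,|}=\frac{1}{2\pi^2b^3}\ .
\end{equation}
The $\sigma$ factor has norm $e^{w_b}$, and removing the factors of $e^{-bH/2}$ costs $e^{bE}$ as above. Adding the $32$ terms gives Eq.~\eqref{eq:local}.

\section{Appendix: Thermal Transition Rate\label{sec:appc}}

Let $O=\mu V\overline P_RL_L$ and let $\varrho$ be the free thermal density matrix. The golden rule gives
\begin{equation}
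\gamma=\int d^4x\,\mathrm{Tr}\big[\varrho^{1/2}O^\dagger(x)\varrho^{1/2}O(0)\big]=\int\frac{d^4k}{(2\pi)^4}\,S_V(k)\,S_F(-k)\ .
\end{equation}
We have used energy conservation to split $\varrho$ symmetrically. The functions $S_V$ and $S_F$ are the Fourier transforms of the $\sigma$ and fermion factors, and both are non-negative. Thus $\gamma$ is at most the total weight of $S_V$ times the maximum of $S_F$.

By Wick's theorem, with $n_B$ the Bose distribution, the total weight is
\begin{equation}
\mathrm{Tr}\big[\varrho^{1/2}V^\dagger\varrho^{1/2}V\big]
=\exp\Big[\frac{1}{2\pi^2f^2}\int_0^\infty\!\omega\,d\omega\,\Big(\sqrt{n_B(1+n_B)}-n_B\Big)\Big]=e^{T^2/6f^2}\ ,
\end{equation}
since the term in parentheses equals $1/(e^{\omega/2T}+1)$.

The function $S_F$ has eight contributions, from two isospin components and four choices of absorption or emission. For the neutral component, each is an average over $\psi_{1,2}$ with weights $s_\alpha^2$ and $c_\alpha^2$. Each fermion of energy $E$ carries a factor $\sqrt{n_F(1-n_F)}\leq e^{-E/2T}$. Let $p$ be the connector momentum and $\ell=\omega(1,\hat n)$ the lepton momentum. The spin sum is $2p\cdot\ell=2|k\cdot\ell|$. Integrating over $p$ bounds each contribution by
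\begin{equation}
\mu^2\!\int\frac{\omega\,d\omega\,d\Omega}{16\pi^3}\,2\pi\,\delta\big(k^2-m^2\pm2k\cdot\ell\big)\,2|k\cdot\ell|\,e^{-\omega/2T}
\leq\frac{\mu^2}{2\pi}\max_\omega\big(\omega^2e^{-\omega/2T}\big)=\frac{8\mu^2T^2}{\pi e^2}\ .
\end{equation}
Here we used that the delta function has at most one root in $\omega$ for each direction, and that its Jacobian turns $2|k\cdot\ell|$ into $\omega$. Eight such terms add to less than $3\mu^2T^2$, which proves Eq.~\eqref{eq:therm}.

\end{document}
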